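\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\mls}{\mathscr}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\sEnd}{\mathscr{E}\!nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
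\DeclareMathOperator{\nr}{nr}

\begin{document}

\title{Exceptional bundles on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an exceptional vector bundle on an anticanonically embedded Fano threefold of Picard rank $1$ and genus different from $4$ is determined by its slope.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex Fano threefold of Picard rank $1$ whose anticanonical class $H=-K_X$ is very ample. Whatever the index of $X$, we define its genus $g\geq 3$ by $H^3=2g-2$, and we regard $X$ as a subvariety of $\PP^{g+1}$.

A vector bundle $E$ on $X$ is \emph{exceptional} if
$$
\End(E)=\CC, \qquad \Ext^i(E,E)=0 \ \text{ for } i>0.
$$
Its \emph{slope} is the class $c_1(E)/\rk(E)\in \Pic(X)\otimes \QQ$.

Our purpose is to show that the slope is a complete invariant:

\begin{thm}\label{T:main}
If $g\neq 4$, then any two exceptional vector bundles on $X$ with the same slope are isomorphic.
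\end{thm}

\begin{rem}
The corresponding statement for $\PP^2$ is due to Dr\'ezet and Le Potier \cite{DLP}, and for del Pezzo surfaces to Gorodentsev \cite{Gor}. For a threefold $X$ as above, Polishchuk showed that two exceptional bundles $E$ and $E'$ with the same class in $K_0(X)$ are isomorphic provided that
\begin{equation}\label{E:vanishing}
\Ext^1(E,E(H))=0;
\end{equation}
see \cite[1.2]{Pol}. He raised the problem of removing this assumption, and did so for bundles of rank $2$ when $X$ has index at least $2$ \cite[1.3]{Pol}. Theorem \ref{T:main} removes it, in every rank, for all $g\neq 4$. We do not prove \eqref{E:vanishing}; the argument works whether or not it holds. Since exceptional coherent sheaves on $X$ are locally free \cite[2.2]{Pol}, the theorem applies to them as well.
\end{rem}

\begin{rem}
Other earlier results concern particular bundles. For the Mukai bundles on threefolds of index $1$, uniqueness is proved in \cite{KPS, BKM}. When $b_3(X)=0$ the members of full exceptional collections satisfy \eqref{E:vanishing}, and these collections are classified in \cite{Pol, NVdB}. Liu \cite{Liu} treats the bundles of degree $d$ and rank $2d^2+1$ on $\PP^3$.
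\end{rem}

\begin{example}\label{E:spinor}
The theorem is false for $g=4$. In this case $X$ is the intersection of a quadric $Q$ and a cubic in $\PP^5$. If $Q$ is smooth, its two spinor bundles restrict to non-isomorphic exceptional bundles on $X$ of rank $2$ and slope $-H/2$ \cite[5.10]{BKM}. Their Chern classes agree in cohomology. We do not decide whether, in genus $4$, the class in $K_0(X)$ itself always determines an exceptional bundle.
\end{example}

\subsection{Idea of the proof}

Two exceptional bundles $E$ and $E'$ of the same slope become isomorphic on a general K3 surface $S\in |H|$. This observation, which goes back to Zube \cite{Zube}, is also the basis of \cite{Pol}. If the locus $J\subset |H|$ of surfaces on which the bundles differ has codimension at least $2$, then $E\simeq E'$. The problem is therefore to show that $J$ contains no hypersurface, and we control such a hypersurface from two sides.

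On the one hand, $J$ contains no pencil which has a smooth member and an irreducible base curve (section \ref{S:surfaces}). On the other hand, when $E$ and $E'$ agree on all the curves of a pencil on $S$, they differ by a torsor under the fiberwise automorphism group. This point of view is taken by Liu \cite[\S 4]{Liu}, in cases where the automorphism group can be computed. We do not know this group. What we know is that it is the unit group of a bundle of algebras with underlying vector bundle $\mls O\oplus \mls O(-1)^{\oplus w}$. Consequently its spectral curves are rational, and a monodromy argument shows that if $J$ contains a hypersurface, then it contains one with rational plane sections (sections \ref{S:line} and \ref{S:plane}).

A hypersurface with rational plane sections is covered by lines. In section \ref{S:minimal} we see that one of these lines is a pencil of the forbidden kind, at least when $X$ is general in its family. This is the only step that needs $g\neq 4$. The theorem follows in section \ref{S:proof} by specialization, and section \ref{S:families} gives consequences for families and for nonclosed fields.

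\section{Restriction to anticanonical surfaces}\label{S:surfaces}

\begin{pg}\label{P:open}
We will repeatedly use the following consequence of cohomology and base change. Let $f:Y\to T$ be a flat projective morphism of noetherian $\QQ$-schemes, let $F$ and $F'$ be vector bundles on $Y$, and let $t$ be a geometric point of $T$ such that
$$
F_t\simeq F'_t, \qquad H^1(Y_t,\sEnd(F_t))=0.
$$
Then $F\simeq F'$ over a Zariski neighborhood of the image of $t$. Indeed, near this point $f_*\sHom(F,F')$ is locally free and commutes with base change. The isomorphisms form a nonempty open subset of its fiber, and this subset has a point over the residue field. Any lift of such a point is an isomorphism over a neighborhood.
\end{pg}

Over an algebraically closed field the next lemma is due to Mukai \cite[3.5 and 3.14]{Mukai}. We need it for surfaces whose geometric Picard rank may be large, so we give the argument.

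\begin{lem}\label{L:mukai}
Let $S$ be a K3 surface over a field $K$ of characteristic $0$ such that $\Pic(S)$ has rank $1$. Then a vector bundle $F$ on $S$ with $\End(F)=K$ and $\Ext^1(F,F)=0$ is determined up to isomorphism by its slope.
\end{lem}

\begin{proof}
All sheaves, and the notion of Gieseker stability, are taken over $K$. For sheaves $A$ and $B$ of positive rank, with slopes $\mu_A$ and $\mu_B$, Riemann--Roch gives
\begin{equation}\label{E:RR}
\frac{2\chi(B,A)}{\rk(A)\rk(B)}=\frac{\chi(A,A)}{\rk(A)^2}+\frac{\chi(B,B)}{\rk(B)^2}+(\mu_A-\mu_B)^2.
\end{equation}
The last term is nonnegative because $\Pic(S)$ has rank $1$.

We claim that there is no exact sequence $0\to A\to F\to B\to 0$ with $A$ and $B$ of positive rank and $\Hom(A,B)=0$. In such a sequence we would have
$$
\dim\Ext^1(A,A)+\dim\Ext^1(B,B)\leq \dim\Ext^1(F,F)=0
$$
by Mukai's lemma \cite[2.8]{Mukai}. So $\chi(A,A)$ and $\chi(B,B)$ would be positive, and hence so would $\chi(B,A)$, by \eqref{E:RR}. As $\Ext^2(B,A)=\Hom(A,B)^\vee=0$, there would be a nonzero map $B\to A$. This gives a nonzero nilpotent endomorphism of $F$, which is impossible.

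Applying the claim to the first step of the Harder--Narasimhan filtration shows that $F$ is semistable. Let $G\subset F$ be a stable subsheaf with the same reduced Hilbert polynomial, and let $A\subset F$ be maximal among the subsheaves which are iterated extensions of copies of $G$. Then $\Hom(A,F/A)=0$, so $A=F$ by the claim. There is thus a surjection $F\to G$. Its composition with the inclusion $G\subset F$ is a nonzero scalar, so $F=G$ is stable.

Let $h$ generate $\Pic(S)$, and let $(r,dh,s)$ be the Mukai vector of $F$. We have $2rs-d^2h^2=\chi(F,F)=2$, and $h^2$ is even. Hence $r$ and $d$ are coprime, and the slope determines the Mukai vector. If $F'$ is a second such bundle of the same slope, it follows that $\chi(F,F')=2$. By Serre duality there is a nonzero map between $F$ and $F'$ in one direction, and by stability it is an isomorphism.
\end{proof}

\begin{pg}\label{P:setup}
Until the end of section \ref{S:proof} we fix two exceptional bundles $E$ and $E'$ on $X$ of the same slope, and we write $P=|H|\simeq \PP^{g+1}$. Let $\sEnd_0(E)$ be the bundle of traceless endomorphisms of $E$. By exceptionality and Serre duality
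\begin{equation}\label{E:acyclic}
H^*(X,\sEnd_0(E))=0, \qquad H^*(X,\sEnd_0(E)(-H))=0.
\end{equation}
So for every $S\in P$, smooth or not, we have $H^*(S,\sEnd(E)|_S)=H^*(S,\mls O_S)$. In particular $E|_S$ is simple and $\Ext^1(E|_S,E|_S)=0$. The same holds for $E'$, and for members of $P$ defined over any extension of $\CC$. By \ref{P:open} the \emph{jump locus}
$$
J=\{S\in P \ : \ E|_S\not\simeq E'|_S\}
$$
is closed in $P$.
\end{pg}

\begin{defn}
A pencil $\ell\subset P$ is \emph{good} if it has a smooth member and its base curve is irreducible (but possibly nonreduced).
\end{defn}

A general pencil is good, by Bertini's theorem. We study a good pencil through its generic member, a device also used in \cite{Tanaka} in connection with Mukai bundles.

\begin{lem}\label{L:good}
(i) No good pencil is contained in $J$. In particular $J\neq P$.

(ii) Every nonzero map $E\to E'$ is an isomorphism.
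\end{lem}

\begin{proof}
Let $\ell$ be a good pencil with base curve $C$. Its generic member $S_\eta$ is a K3 surface over $K=\CC(\ell)$. The complement of $C_K$ in $S_\eta$ is the generic fiber of $X\setminus C\to \ell$, so $\Pic(X)$ surjects onto its Picard group. Thus $\Pic(S_\eta)$ is generated by $\Pic(X)$ and the prime divisor $(C_K)_{\rm red}$, a multiple of which has class $H$. So $\Pic(S_\eta)$ has rank $1$, and $E|_{S_\eta}\simeq E'|_{S_\eta}$ by \ref{L:mukai}. Together with \ref{P:open} this gives (i).

We also see that $E$ and $E'$ have the same rank, and therefore the same determinant. Since $S_\eta\to X$ is dominant, a nonzero map $\varphi:E\to E'$ restricts on $S_\eta$ to a nonzero map between isomorphic simple bundles, that is, to an isomorphism. So $\det(\varphi)$ is a nonzero section of $\mls O_X$, which proves (ii).
\end{proof}

\begin{lem}\label{L:codim2}
If $J$ contains no hypersurface, then $E\simeq E'$.
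\end{lem}

\begin{proof}
A general pencil $\ell$ is disjoint from $J$ and has smooth base curve $C$. Let $p:\widetilde X\to X$ be the blowup of $C$, and let $f:\widetilde X\to \ell$ be the induced fibration. By \ref{P:open}, $f_*\sHom(p^*E,p^*E')$ is a line bundle $\mls O_\ell(m)$, and evaluation gives an isomorphism
$$
p^*E\otimes f^*\mls O_\ell(m)\simeq p^*E'.
$$
For $x\in C$ the curve $p^{-1}(x)$ maps isomorphically to $\ell$, and $p^*E$ and $p^*E'$ are trivial on it. Hence $m=0$, and applying $p_*$ we get $E\simeq E'$.
\end{proof}

\section{Invertible modules on the line}\label{S:line}

\begin{pg}\label{P:spectral}
Let $B$ be a smooth variety over an algebraically closed field $k$ of characteristic $0$, with function field $K$. Let $\mls R$ be a \emph{bundle of algebras} on $B$, that is, a sheaf of associative unital $\mls O_B$-algebras which is locally free of finite rank. We call a right $\mls R$-module \emph{invertible} if it is Zariski locally isomorphic to $\mls R$, and \emph{trivial} if it is globally so.

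Let $R$ be the generic fiber of $\mls R$, and write
$$
R/\rad(R)=\prod_i A_i,
$$
where $A_i$ is simple with center $K_i$. The normalizations $\pi_i:Y_i\to B$ of $B$ in the fields $K_i$ are the \emph{spectral covers} of $\mls R$.

A local section of $\mls R$ satisfies a monic equation over $\mls O_B$. Therefore the reduced trace and the reduced norm of its image in $A_i$ are integral over $\mls O_B$, and we obtain maps
$$
\tr_i:\mls R\to \pi_{i*}\mls O_{Y_i}, \qquad \nr_i:\mls R^\times\to \pi_{i*}\mls O_{Y_i}^\times.
$$
The first is $\mls O_B$-linear and generically surjective. The second is a homomorphism. Applied to the transition functions of an invertible module $\mls N$, it defines a line bundle $\det_i(\mls N)$ on $Y_i$.
\end{pg}

\begin{pg}\label{P:basechange}
Let $B'$ be a smooth variety over an algebraically closed extension of $k$, with function field $K'$, and let $B'\to B$ be a morphism taking the generic point to the generic point. In characteristic $0$ the radical commutes with field extension. So the spectral covers of $\mls R|_{B'}$ are the normalizations of $B'$ in the factors of the algebras $K_i\otimes_KK'$. Those coming from $K_i$ map to $Y_i$, and the determinant of $\mls N|_{B'}$ on each of them is the pullback of $\det_i(\mls N)$.
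\end{pg}

\begin{prop}\label{P:line}
Let $\mls R$ be a bundle of algebras on $B=\PP^1_k$, and let $\mls N$ be an invertible module such that:
\begin{enumerate}
\item[(i)] $H^1(B,\mls R)=0$ and $H^1(B,\sEnd_{\mls R}(\mls N))=0$.
\item[(ii)] Each line bundle $\det_i(\mls N)$ has degree $0$.
\end{enumerate}
Then $\mls N$ is trivial.
\end{prop}

\begin{proof}
We will construct an open subset $T\subset \mathbf A^1$ containing $0$ and $1$, and an invertible module on $B\times T$ with fibers $\mls N_0\simeq \mls R$ and $\mls N_1\simeq \mls N$. This suffices. Indeed, by (i) and the argument of \ref{P:open}, we then have $\mls N_s\simeq \mls R$ for $s$ near $0$ and $\mls N_s\simeq \mls N$ for $s$ near $1$, and two nonempty open subsets of $T$ meet.

Since $\tr_i$ has torsion cokernel, $H^1(Y_i,\mls O_{Y_i})$ is a quotient of $H^1(B,\mls R)=0$. So each $Y_i$ is a rational curve. By Tsen's theorem $A_i$ is a matrix algebra over $K_i$, and by Wedderburn's principal theorem we may view $\prod A_i$ as a subalgebra of $R$ complementary to the radical.

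Choose a generic trivialization of $\mls N$. For each closed point $x\in B$ the stalk of $\mls N$ then has the form $a_x\mls R_x\subset R$ with $a_x\in R^\times$, and we take $a_x=1$ outside a finite set $\Xi$. The divisor
$$
\sum_{y\in Y_i}\operatorname{ord}_y\big(\nr_i(a_{\pi_i(y)})\big)\cdot y
$$
represents $\det_i(\mls N)^{-1}$. It has degree $0$ on a rational curve, so it is principal. Since $(\nr_i):R^\times\to \prod K_i^\times$ is surjective, we can change the generic trivialization, enlarging $\Xi$, so that all these divisors vanish.

Fix $x\in \Xi$. Each $u_i=\nr_i(a_x)$ is now a unit at every point of $Y_i$ over $x$. A special linear group over a field is generated by elementary matrices, so we can write
$$
a_x=d\,(1+n_1)\cdots(1+n_m),
$$
where the $n_j\in R$ are nilpotent and $d\in \prod A_i$ has components $\operatorname{diag}(u_i,1,\dots,1)$. Put
$$
d(s)=1+s(d-1), \qquad a_x(s)=d(s)\,(1+sn_1)\cdots(1+sn_m),
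$$
so that $a_x(0)=1$ and $a_x(1)=a_x$. Let $\delta_x(s)\in K[s]$ be the determinant of left multiplication by $d(s)$ on $R$. Computing on the composition factors of $R$, we find that $\delta_x(s)$ is a product of norms $N_{K_i/K}(1+s(u_i-1))$. It therefore lies in $\mls O_{B,x}[s]$, and it does not vanish at $(x,0)$ or $(x,1)$.

Let $T$ be the set of $s\in \mathbf A^1$ such that $\delta_x$ is nonzero at $(x,s)$ for every $x\in \Xi$. Choose a neighborhood $U_x$ of $x$, containing no other point of $\Xi$, such that $\delta_x$ is regular on $U_x\times \mathbf A^1$ and such that $d$ and the $n_j$ are sections of $\mls R$ over $U_x\setminus\{x\}$. The open set
$$
V_x=\{\delta_x\neq 0\}\subset U_x\times T
$$
contains $\{x\}\times T$, and $a_x(s)$ is a unit of $\mls R$ on $V_x\setminus(\{x\}\times T)$. We can thus glue the modules $a_x(s)\mls R$ on the $V_x$ to the module $\mls R$ on $(B\setminus \Xi)\times T$. This is the required family.
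\end{proof}

\section{Jumping lines}\label{S:plane}

\begin{pg}
Let $B=\PP^2_{\CC}$, and let $B^\vee$ be the plane of lines in $B$. Let $\mls R$ be a bundle of algebras on $B$ and $\mls N$ an invertible module, and assume that
\begin{equation}\label{E:lines}
H^1(L,\mls R|_L)=0, \qquad H^1(L,\sEnd_{\mls R}(\mls N)|_L)=0
\end{equation}
for every line $L$. By semicontinuity this also holds for lines defined over extensions of $\CC$. We call $L$ a \emph{jumping line} if $\mls N|_L$ is not trivial. As in \ref{P:open}, the jumping lines, over all algebraically closed extensions of $\CC$, are the geometric points of a closed subset of $B^\vee$.
\end{pg}

\begin{prop}\label{P:plane}
Assume \eqref{E:lines}, and assume that not every line is a jumping line. Then every irreducible curve $\Gamma\subset B^\vee$ of jumping lines is rational.
\end{prop}

\begin{proof}
Suppose that the normalization $\widetilde\Gamma$ of $\Gamma$ has positive genus. Consider the incidence variety
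$$
I=\{(b,L)\in B\times \widetilde\Gamma \ : \ b\in L\}.
$$
It is a $\PP^1$-bundle over $\widetilde\Gamma$, and it is finite over $B$ because $\Gamma$ is not a line. Fix a spectral cover $\pi_i:Y_i\to B$, with notation as in \ref{P:spectral}.

\begin{claim}\label{C:field}
The algebra $K_i\otimes_K\CC(I)$ is a field.
\end{claim}

Let $B^\circ\subset B$ be a dense open set over which $Y_i$ and $I$ are \'etale, and which misses the lines given by the singular points of $\Gamma$. Let $\mathbf V$ and $\QQ\oplus \mathbf W$ be the local systems on $B^\circ$ obtained by pushing forward the constant sheaf $\QQ$ from $Y_i$ and from $I$. Two distinct lines meet in exactly one point. So over $B^\circ$ the complement of the diagonal in $I\times_BI$ is an open subset of $\widetilde\Gamma\times\widetilde\Gamma$, and is irreducible. Hence the monodromy of $I$ is doubly transitive, and $\mathbf W$ is irreducible. The number of factors of $K_i\otimes_K\CC(I)$ is
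$$
\dim\Hom(\QQ\oplus \mathbf W,\mathbf V)=1+\dim\Hom(\mathbf W,\mathbf V).
$$
If the claim fails, $\mathbf W$ is therefore a direct summand of $\mathbf V$.

Let $L\subset B$ be a general line, and let $j:L\cap B^\circ\to L$ be the inclusion. The preimage of $L$ in $I$ is isomorphic to $\widetilde\Gamma$, and $\pi_i^{-1}(L)$ is a smooth curve by Bertini's theorem. Thus
$$
H^1(\widetilde\Gamma,\QQ)=H^1(L,j_*\mathbf W)\subset H^1(L,j_*\mathbf V)=H^1(\pi_i^{-1}(L),\QQ).
$$
But the restriction of $\tr_i$ to $L$ has torsion cokernel, so \eqref{E:lines} implies that $\pi_i^{-1}(L)$ has genus $0$. This contradiction proves the claim.

Let $\mls M=\det_i(\mls N)$, and let $\mls O_B(m)$ be its norm along $\pi_i$. Let $L$ be the line given by the geometric generic point of either $B^\vee$ or $\Gamma$. In both cases the generic point of $L$ maps to the generic point of $B$, so \ref{P:basechange} applies. Field norms commute with extension of scalars, so the degrees of $\mls M$ on the spectral covers of $\mls R|_L$ lying over $Y_i$ add up to $m$. For the generic point of $B^\vee$ the module $\mls N|_L$ is trivial, and therefore $m=0$.

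Now let $L$ be the geometric generic point of $\Gamma$. Let $Z$ be the normalization of $I$ in $K_i\otimes_K\CC(I)$. It maps to $Y_i$, and it is irreducible by \ref{C:field}. The spectral covers of $\mls R|_L$ lying over $Y_i$ are the components of the geometric generic fiber of $Z\to\widetilde\Gamma$, and the absolute Galois group of $\CC(\Gamma)$ permutes them transitively. So $\mls M$ has the same degree on all of them, and since $m=0$ this degree is $0$. As this holds for every $i$, the module $\mls N|_L$ is trivial by \ref{P:line}. This contradicts the choice of $\Gamma$.
\end{proof}

We now return to the situation of \ref{P:setup}.

\begin{prop}\label{P:rational}
If $E\not\simeq E'$, then $J$ contains an irreducible hypersurface whose general plane section is a rational curve.
\end{prop}

\begin{proof}
By \ref{L:codim2}, $J$ contains an irreducible hypersurface $D$. If $J$ contains a hyperplane we are done, so assume that it does not. Let $\Pi\subset P$ be a general plane. Then $D\cap\Pi$ is irreducible, the net $\Pi$ has finite base locus, and, since $J\neq P$, the set $J\cap \Pi$ contains no line.

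Let $B\simeq\PP^2$ be the plane of pencils in $\Pi$. We identify $B^\vee$ with $\Pi$, a surface $S$ corresponding to the line $L_S$ of pencils containing $S$. The base curves $C_b$ of the pencils $b\in B$ form a flat family $\rho:\mls C\to B$. On $X\times B$ it has a Koszul resolution
$$
0\to \mls O(-2H)\boxtimes\mls O_B(-1)\to \mls O(-H)\boxtimes\mls U\to \mls O\to \mls O_{\mls C}\to 0,
$$
where $\mls U$ is the tautological bundle of rank $2$. Using \eqref{E:acyclic} and Kodaira vanishing we find that
\begin{equation}\label{E:R}
\mls R:=\rho_*\sEnd(E)\simeq \mls O_B\oplus\big(H^2(X,\sEnd_0(E)(-2H))\otimes\mls O_B(-1)\big),
\end{equation}
and that the fiber of $\mls R$ at $b$ is $\End(E|_{C_b})$. The same description applies to $\mls R':=\rho_*\sEnd(E')$.

Every pencil in $\Pi$ has a member outside $J$, so $E|_{C_b}\simeq E'|_{C_b}$ for all $b$. In particular the dimension of $\Hom(E|_{C_b},E'|_{C_b})$ is constant. By Grauert's theorem
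$$
\mls N:=\rho_*\sHom(E,E')
$$
is locally free and commutes with base change, so an isomorphism on $C_b$ extends over a neighborhood of $b$. Hence $\mls N$ is an invertible $\mls R$-module with $\sEnd_{\mls R}(\mls N)=\mls R'$. Condition \eqref{E:lines} holds by \eqref{E:R}.

For $S\in \Pi$, the module $\mls N|_{L_S}$ is trivial if and only if $E$ and $E'$ become isomorphic on $\widehat S=\rho^{-1}(L_S)$. Now $\widehat S$ is a divisor in $S\times L_S$ with ideal sheaf $\mls O(-H)\boxtimes\mls O(-1)$, so $\mls O_{\widehat S}$ pushes forward to $\mls O_S$. The condition is therefore equivalent to $E|_S\simeq E'|_S$. So the locus of jumping lines is $J\cap\Pi$, and $D\cap\Pi$ is rational by \ref{P:plane}.
\end{proof}

\section{Hypersurfaces with rational plane sections}\label{S:minimal}

The following description is classical.

\begin{lem}\label{L:classify}
Let $g\geq 3$, and let $D\subset\PP^{g+1}$ be an irreducible hypersurface whose general plane section is rational. Then $D$ is one of the following:
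\begin{enumerate}
\item[(a)] A hyperplane.
\item[(b)] A quadric of rank at least $5$.
\item[(c)] The union of a family of linear spaces $\Pi_z$ of dimension $g-1$, parametrized by $z\in\PP^1$.
\item[(d)] A cone over an irreducible quartic surface in $\PP^3$, with vertex a linear space $\Lambda$ of dimension $g-3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be the degree of $D$, let $Z$ be its normalization, and let $\mls L$ be the pullback of $\mls O(1)$ to $Z$. Cutting with general hyperplanes gives normal varieties
$$
Z=Z_g\supset Z_{g-1}\supset\cdots\supset Z_1\simeq\PP^1.
$$
On a normal complex projective variety of dimension at least $2$, the inverse of an ample line bundle has vanishing $H^1$ \cite[Theorem 2]{Mumford}. So $H^1(Z_j,\mls O)$ injects into $H^1(Z_{j-1},\mls O)$ for $j\geq 2$, and all these groups vanish. It follows that
$$
h^0(Z,\mls L)=h^0(Z_1,\mls L)+g-1=e+g.
$$
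Thus $|\mls L|$ maps $Z$ birationally onto a nondegenerate variety $Z'$ of degree $e$ and codimension $e-1$, and $D$ is the projection of $Z'$ from a linear space disjoint from $Z'$. By the theorem of del Pezzo and Bertini \cite{EH}, $Z'$ is a linear space, a quadric, a possibly singular rational normal scroll, or a cone over the Veronese surface. Quadrics of rank $3$ and $4$ are scrolls, so we obtain the four cases.
\end{proof}

\begin{pg}\label{P:quadrics}
We need two facts about $X\subset\PP^{g+1}$. First, if $g\geq 5$ then $X$ is an intersection of quadrics. This is a theorem of Iskovskikh \cite[\S 2]{Isk} (see also \cite[\S 6]{Pro}), and it uses that $X$ has Picard rank $1$.

Second, every surface in $X$ has degree at least $4$. Indeed, write $H=\iota H_0$ with $H_0$ the ample generator of $\Pic(X)$. The degree of a surface is then a multiple of $H^2H_0=\iota^2H_0^3=(2g-2)/\iota$.
\end{pg}

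\begin{lem}\label{L:reducible}
Assume that $g\neq 4$. Let $S\in P$ be smooth, and let $\Sigma\subset|\mls O_S(H)|\simeq\PP^g$ be an irreducible closed subvariety of dimension at least $g-2$, all of whose members are reducible. Then there is a line $\lambda\subset S$ such that $\Sigma$ is the linear system of hyperplane sections containing $\lambda$. In particular $\Sigma$ is a linear space of dimension $g-2$.
\end{lem}

\begin{proof}
Since $\Pic(S)$ is countable, there are nonzero effective classes $A$ and $A'$ with $A+A'=H|_S$ such that $\Sigma$ lies in the image of $|A|\times|A'|$. Then
$$
h^0(S,A)+h^0(S,A')\geq g.
$$
If $h^0(S,A)=1$, the unique member of $|A|$ lies in $g-1$ independent hyperplanes of $\PP^g$. It is then a line, and the conclusion follows. By symmetry it remains to exclude the case where both $h^0(S,A)$ and $h^0(S,A')$ are at least $2$.

Let $C$ be a general hyperplane section of $S$, a canonically embedded curve of genus $g$. The sections of $A$ and of $A'$ restrict injectively to $C$, and $A|_C+A'|_C=K_C$. So $A|_C$ has $h^0\geq 2$ and $h^1\geq 2$, and its Clifford index is
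$$
g+1-h^0(C,A|_C)-h^0(C,A'|_C)\leq\min(1,g-3).
$$
As $C$ is not hyperelliptic, this forces $g\neq 3$, so $g\geq 5$, and $C$ is trigonal or a plane quintic. Such a canonical curve is not an intersection of quadrics. But $C$ is a linear section of $X$, so this contradicts \ref{P:quadrics}.
\end{proof}

\begin{prop}\label{P:pencil}
Assume that $g\neq 4$, and that every morphism from $\PP^1$ to the Hilbert scheme of lines on $X\subset\PP^{g+1}$ is constant. Then every irreducible hypersurface $D\subset P$ whose general plane section is rational contains a good pencil.
\end{prop}

\begin{proof}
We first show that a general member of $D$ is smooth. Otherwise $D$ is the dual variety of $X$, and $X=D^\vee$ by biduality. In the four cases of \ref{L:classify}, the variety $D^\vee$ is respectively a point, a variety of degree $2$, a subvariety of the surface swept out by the lines $\Pi_z^\perp$, and a subvariety of $\Lambda^\perp\simeq\PP^3$. None of these is a threefold of degree $2g-2\geq 4$.

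Suppose that $D$ contains no good pencil, and let $S\in D$ be general. Taking base curves identifies the pencils through $S$ with the points of $|\mls O_S(H)|$, and those contained in $D$ correspond to reducible curves. We go through the cases of \ref{L:classify}.

In case (a) these pencils form a linear space of dimension $g-1$. In case (b) they form a quadric of dimension $g-2$ and rank at least $3$, which is irreducible and not linear. Both contradict \ref{L:reducible}.

In case (c) we have $S\in\Pi_z$ for a general $z$. The pencils in $\Pi_z$ through $S$ form a linear space of dimension $g-2$, so by \ref{L:reducible} all members of $\Pi_z$ contain a line $\lambda\subset X$. The hyperplanes of $\Pi_z$ intersect in the line $\Pi_z^\perp$, so $\Pi_z^\perp=\lambda$. Hence $z\mapsto\Pi_z^\perp$ is a nonconstant family of lines on $X$ parametrized by $\PP^1$, contrary to our assumption.

Consider case (d) with $g\geq 5$, and put $M=\Lambda^\perp\simeq\PP^3$. By \ref{P:quadrics} the intersection $X\cap M$ lies in a quadric surface and contains no surface, so it contains only finitely many curves. As $S$ varies in $D$, the plane cut out on $M$ by the hyperplane of $S$ moves in a two-dimensional family, whereas a curve lies in at most a pencil of planes. So $S\cap M$ is finite. Therefore $\Lambda$ cuts out on $S$ a linear system of dimension $g-3$ with finite base locus. Its members are base curves of pencils in $D$, so they are all reducible. By Bertini's theorem the system is composed with a pencil, which is linear since $H^1(S,\mls O_S)=0$. Thus $H|_S\sim mA$ for an integral curve $A$ and an integer $m\geq g-3$. Since $A^2$ is even and positive,
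$$
2g-2=m^2A^2\geq 2(g-3)^2.
$$
This forces $g=5$, $m=2$ and $A^2=2$. But then $A$ is an integral curve of degree $4$ and arithmetic genus $2$ in projective space, and no such curve exists.

Finally consider case (d) with $g=3$. Here $\Lambda$ is a single hyperplane section $S_0$ of a smooth quartic threefold, so $S_0$ is a quartic surface with finitely many singular points. The pencils joining $S_0$ to the other points of $D$ give a family of plane sections of $S_0$, parametrized by an irreducible quartic surface $D_0$ in the dual $\PP^3$. The general section in this family is reducible, hence singular. It misses the singular points of $S_0$, because $D_0$ is not a plane. So $D_0$ is the dual surface of $S_0$. By biduality, the general section then has exactly one singular point, an ordinary node. A plane quartic with this property is irreducible, which is again a contradiction.
\end{proof}

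\section{Proof of \ref{T:main}}\label{S:proof}

Assume that $g\neq 4$, and let $E$ and $E'$ be as in \ref{P:setup}.

\begin{pg}\label{P:general}
Suppose first that the Hilbert scheme of lines on $X\subset\PP^{g+1}$ contains no rational curve. If $E\not\simeq E'$, then \ref{P:rational} and \ref{P:pencil} produce a good pencil inside $J$, contradicting \ref{L:good} (i). So the theorem holds for $X$.

This covers all threefolds of index at least $2$, since they contain no curves of $H$-degree $1$. From now on $X$ has index $1$, so that $g\leq 12$ \cite[4.3.3]{IP}.
\end{pg}

\begin{pg}
For a general threefold $X$ of index $1$ and genus $g$, the Hilbert scheme of lines is a smooth curve \cite[4.2.7]{IP}. We recall why no component of this curve is rational.

Let $\gamma$ be the genus of a component, and let $u:Y\to X$ be the universal line over it. By smoothness each of these lines has normal bundle $\mls O\oplus\mls O(-1)$. So $u$ is an immersion, and its normal bundle has class $K_Y+H$. We have
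$$
c_2(Y)=4(1-\gamma), \qquad K_Y^2=8(1-\gamma), \qquad H(K_Y+H)=2\gamma-2,
$$
and therefore
$$
u^*c_2(X)=c_2(Y)-K_Y(K_Y+H)=(u^*H)^2+2\gamma-2.
$$
Write $u_*[Y]=mH$ with $m>0$. Since $c_2(X)\cdot H=24$, the last equation becomes $\gamma-1=m(13-g)>0$.

So the theorem holds for general $X$, by \ref{P:general}.
\end{pg}

\begin{pg}
Let $X$ be arbitrary of index $1$. Choose a smooth family $\mls X\to T$ of anticanonically embedded threefolds over a smooth connected curve, with special fiber $X$, whose general fiber has a smooth curve as its Hilbert scheme of lines. Since $\Ext^2(E,E)$ and $\Ext^2(E',E')$ vanish, both bundles extend to $\mls X$ after $T$ is replaced by an \'etale neighborhood of the special point. On the general fiber the extensions are exceptional and have the same slope, so they are isomorphic. By semicontinuity $\Hom(E,E')\neq 0$, and \ref{L:good} (ii) gives $E\simeq E'$. \qed
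\end{pg}

\begin{example}
Sections \ref{S:surfaces}--\ref{S:plane} are also valid in genus $4$, and the spinor bundles of \ref{E:spinor} show that hypersurfaces as in \ref{P:rational} do occur. The two spinor bundles become isomorphic on each smooth hyperplane section of $Q$, so $J$ is contained in the dual quadric $Q^\vee$. By \ref{L:codim2} we must have $J=Q^\vee$, which is case (b) of \ref{L:classify}. The statement that fails is \ref{L:reducible}. A general $S\in Q^\vee$ lies on a quadric cone, whose two rulings cut out two pencils of plane cubics on $S$. Their sums form a quadric surface of reducible hyperplane sections.
\end{example}

\section{Families}\label{S:families}

By the Lefschetz principle, \ref{T:main} holds over any algebraically closed field of characteristic $0$. It implies that exceptional bundles have no monodromy.

\begin{pg}
Let $k$ be a field of characteristic $0$, and let $T$ be a $k$-scheme of finite type. Let $\mls X\to T$ be a smooth projective morphism whose geometric fibers are Fano threefolds of Picard rank $1$ and genus different from $4$, with very ample anticanonical class. For $\mu\in\QQ$, let $\mls M_\mu$ be the stack over $T$ of vector bundles on $\mls X$ which are exceptional of slope $\mu H$ on every geometric fiber.
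\end{pg}

\begin{cor}
The stack $\mls M_\mu$ is a $\mathbf G_m$-gerbe over an open subscheme of $T$.
\end{cor}

\begin{proof}
It is an open substack of the stack of simple vector bundles, and so is a $\mathbf G_m$-gerbe over an algebraic space $M_\mu$. The vanishing of $\Ext^1$ and $\Ext^2$ shows that $M_\mu\to T$ is \'etale. By \ref{T:main} this morphism is injective on geometric points, so it is an open immersion.
\end{proof}

\begin{cor}
Let $T=\operatorname{Spec}(k)$, and let $E$ be an exceptional bundle on $\mls X_{\bar k}$. Then the isomorphism class of $E$ is fixed by $\operatorname{Aut}(\mls X_{\bar k})$ and by $\operatorname{Gal}(\bar k/k)$, and $E^{\oplus n}$ descends to $\mls X$ for some $n>0$.
\end{cor}

\begin{proof}
Both groups preserve exceptionality and fix the anticanonical class, so the first assertion follows from \ref{T:main}. For the second, choose a finite Galois extension $k'/k$ over which $E$ is defined, and push forward along $\mls X_{k'}\to\mls X$. Over $\bar k$ the resulting bundle is the direct sum of the conjugates of $E$, each of which is isomorphic to $E$.
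\end{proof}

\end{document}
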